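\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{{\sf Tr}}
\newcommand{\diag}{{\sf Diag}}
\newcommand{\im}{{\sf Im}}
\newcommand{\toas}{\stackrel{\rm a.s.}{\longrightarrow}}
\newcommand{\tf}{\mathbf{t}}
\newcommand{\gf}{\mathbf{g}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\htau}{\widehat{\boldsymbol{\tau}}}
\newcommand{\hq}{\widehat{\mathbf{q}}}
\newcommand{\uF}{\underline{F}}
\newcommand{\MP}{Mar\v{c}enko--Pastur}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\baselinestretch}{1.1}

\begin{document}

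\title{Spectrum Estimation in Large Dimensions:\\ A Short Proof of Consistency by Majorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The QuEST estimator of Ledoit and Wolf recovers the eigenvalues of a population covariance matrix when the dimension is comparable to the sample size. Their main theorem asserts that its mean squared error across eigenvalues vanishes almost surely. We derive this theorem from two short lemmas. The first reads the \MP\ equation in both directions and gives weak convergence of the estimated spectrum. The second is a trace inequality: the QuEST function can only enlarge the upper tail of a spectrum. It turns weak convergence into mean-square convergence, although the estimator is computed over an unbounded set. The argument also covers a limiting concentration equal to one and singular population covariance matrices.
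\end{abstract}

\noindent KEY WORDS: Large-dimensional asymptotics, majorization, \MP\ equation, QuEST function.

\smallskip
\noindent JEL CLASSIFICATION NOS: C13.

\section{Introduction}

This paper is about estimating the {\em spectrum} of a covariance matrix, that is, the list of its eigenvalues. When the number of variables grows in proportion to the number of observations, the sample eigenvalues are too dispersed to serve this purpose. The distortion is asymptotically nonrandom, however, and is described by the equation of \cite{mp67}. One can therefore try to undo it.

\cite{mestre08} does so for spectra made of a few separated clusters, and \cite{karoui08} gives a weakly consistent estimator for general bounded spectra. \cite{lw15} propose to fit the sample eigenvalues by least squares, using a discretization of the \MP\ equation that they call the QuEST function. Their main result, Theorem~2.2, states that the fitted spectrum is strongly consistent in mean square. It is the input to their methods for covariance matrix estimation and principal component analysis.

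Any proof has to deal with two issues. One is to pass from sample distributions back to population distributions. The other is that the fit ranges over all of $[0,\infty)^p$. A single very large estimated eigenvalue is invisible to weak convergence but would ruin the mean squared error.

Our first contribution is a short proof that settles both issues. Viewed as step functions on the unit interval, spectra of all dimensions lie in one Hilbert space, where the QuEST function is an orthogonal projection of a quantile function. The first issue then takes a change of variable, and the second takes a trace inequality. From random matrix theory we use only the convergence of the sample spectral distribution and of the largest eigenvalue. No result of \cite{lw12,lw15} is used.

Our second contribution is a by-product. The proof does not need the limiting ratio of dimension to sample size to differ from one, nor the population eigenvalues to stay away from zero, nor their limiting support to be a finite union of intervals.

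Section~\ref{sec:est} sets up the problem, states the results, and relates them to earlier work. Section~\ref{sec:conc} is a brief conclusion. Appendix~\ref{app:proofs} contains the proofs, and Appendix~\ref{app:array} supports a side remark on the probability model.

\section{Estimation of the Population Spectrum}\label{sec:est}

\subsection{Asymptotic Framework}

The sample size is $n$, the dimension is $p=p(n)$, and the {\em concentration} $p/n$ tends to $c\in(0,\infty)$. Eigenvalues are always listed in increasing order. We write $\Rightarrow$ for weak convergence and identify a distribution with its distribution function. The assumptions are as follows.

\begin{itemize}
\item[(A1)] $\Sigma_n$ is a nonrandom positive semidefinite $p\times p$ matrix with eigenvalues $\btau_n=(\tau_{n,1},\dots,\tau_{n,p})'$.
\item[(A2)] $X_n$ is the upper-left $n\times p$ block of an array of real i.i.d.\ variables with mean zero, variance one, and finite fourth moment. The sample covariance matrix $S_n:=n^{-1}\Sigma_n^{1/2}X_n'X_n\Sigma_n^{1/2}$ has eigenvalues $\blam_n=(\lambda_{n,1},\dots,\lambda_{n,p})'$.
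\item[(A3)] The empirical distribution function (e.d.f.) $H_n$ of $\btau_n$ satisfies $H_n\Rightarrow H$.
\item[(A4)] There is a constant $b$ such that $\tau_{n,p}\le b$ for all large $n$.
\end{itemize}
These conditions follow from those of \cite{lw15}, with the customary reading of the i.i.d.\ assumption; Remark~\ref{rem:array} shows that the single array in (A2) is only a convenience.

For a distribution $G$, let $G^{-1}$ be its quantile function and let $m_G(z):=\int(x-z)^{-1}dG(x)$ be its Stieltjes transform, defined on the upper half-plane $\C^+$. We rely on two classical theorems.

\begin{itemize}
\item[(R1)] \citep[Theorem~1.1]{silverstein95} To every distribution $G$ on $[0,\infty)$ and every $d>0$ there corresponds a distribution $F_{G,d}$ on $[0,\infty)$, characterized as follows. The measure $\uF_{G,d}:=(1-d)\delta_0+dF_{G,d}$ is a probability measure, and for each $z\in\C^+$ its Stieltjes transform at $z$ is the only $m\in\C^+$ with
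\begin{equation}\label{eq:MP}
z=-\frac1m+d\int\frac{\tau}{1+\tau m}\,dG(\tau)~.
\end{equation}
Under (A1)--(A3), the e.d.f.\ of $\blam_n$ converges weakly to $F:=F_{H,c}$ almost surely.
\item[(R2)] \citep{ybk88} Under (A2), the largest eigenvalue of $n^{-1}X_n'X_n$ tends to $(1+\sqrt c)^2$ almost surely.
\end{itemize}

\subsection{The QuEST Function as a Projection}

We identify a vector $\mathbf{x}\in\R^p$ with the step function that equals $x_i$ on the {\em cell} $((i-1)/p,\,i/p]$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(0,1)$, so that $\|\mathbf{x}\|^2=p^{-1}\sum_ix_i^2$. A sorted vector is then, almost everywhere, the quantile function of its own e.d.f.

For $\tf\in[0,\infty)^p$ with e.d.f.\ $H_\tf$, put $F^{\tf}_{n,p}:=F_{H_\tf,\,p/n}$. The {\em Quantized Eigenvalues Sampling Transform} (QuEST) of \cite{lw15} is the vector $Q_{n,p}(\tf)$ with entries
\begin{equation}\label{eq:quest}
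q^i_{n,p}(\tf):=p\int_{(i-1)/p}^{i/p}\bigl(F^{\tf}_{n,p}\bigr)^{-1}(v)\,dv~,\qquad i=1,\dots,p~.
\end{equation}
In other words, $Q_{n,p}(\tf)$ is the orthogonal projection of $(F^{\tf}_{n,p})^{-1}$ onto the functions that are constant on each cell. The first result, Theorem~2.1 of \cite{lw15}, says that the true spectrum fits the data well.

\begin{theorem}\label{thm:fit}
Under (A1)--(A4), $\;\|Q_{n,p}(\btau_n)-\blam_n\|\toas0$.
\end{theorem}

\subsection{Strong Consistency}

The main theorem says that the best fit is close to the true spectrum.

\begin{theorem}\label{thm:main}
Assume (A1)--(A4). Let $\htau_n=(\widehat\tau_{n,1},\dots,\widehat\tau_{n,p})'$ be any minimizer of
\begin{equation}\label{eq:obj}
\frac1p\sum_{i=1}^p\bigl[q^i_{n,p}(\tf)-\lambda_{n,i}\bigr]^2\qquad\text{over }\tf\in[0,\infty)^p~,
\end{equation}
with its entries put in increasing order. Then
\[
\frac1p\sum_{i=1}^p\bigl[\widehat\tau_{n,i}-\tau_{n,i}\bigr]^2\toas0~.
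\]
\end{theorem}

Large estimated eigenvalues are kept under control by the finite-sample inequality
\begin{equation}\label{eq:tail}
\|(\tf-s)_+\|\le\|(Q_{n,p}(\tf)-s)_+\|\qquad\text{for all }\tf\in[0,\infty)^p\text{ and }s\ge0~,
\end{equation}
where $x_+:=\max\{x,0\}$; see Lemma~\ref{lem:tail}. Any excess of the estimate over a level $s$ thus reappears in the fitted values, where least squares penalizes it.

\begin{remark}[Existence]
A minimizer exists. For fixed $n$ and $p$, Lemmas~\ref{lem:cont} and~\ref{lem:tail}(i) and bounded convergence show that $Q_{n,p}$ is continuous, and \eqref{eq:tail} with $s=0$ shows that \eqref{eq:obj} tends to infinity with $\|\tf\|$.
\end{remark}

\begin{remark}[Dependence across Sample Sizes]\label{rem:array}
Both theorems remain true if each $X_n$ has i.i.d.\ entries from one fixed law with the moments in (A2), whatever the joint distribution of $X_1,X_2,\dots$ may be. The substitute for (R2) is given in Appendix~\ref{app:array}.
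\end{remark}

\subsection{Comparison with Earlier Arguments}

The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{lw15}, whose numbering we quote from the arXiv version. It first relates weak convergence to sums over a grid of quantiles (their Lemma~A.1). It then treats an infeasible estimator that minimizes over all distributions, and transfers the conclusion to $\htau_n$ and from the sample side to the population side. These steps draw on Lemma~A.2 and on the proofs of Corollary~5.1(i) and Theorem~5.1(ii) in \cite{lw12}. We keep the general plan of a minimum-distance argument. The grid lemma, the auxiliary estimator, and the transfer step are not needed, since $\htau_n$ can be compared directly with $\btau_n$.

The last step of that proof applies Corollary~A.1(i) there, which presupposes that all the supports lie in one compact interval. This is not verified for $\htau_n$, and some control of the tail is indispensable: replacing the largest entry of $\btau_n$ by $p$ preserves the weak limit $H$ but sends the mean squared error to infinity. \cite{lba19}, who need bounded estimates, truncate the QuEST output at twice the largest sample eigenvalue. Inequality \eqref{eq:tail} supplies the required control for the untruncated estimator.

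The ingredients of our two lemmas have a history. The change of variable in Lemma~\ref{lem:cont} appears in \citet[Section~2.2]{lw12}, following \cite{sc95}. It is a form of the subordination function of \cite{biane98}, and \cite{deitmar25} builds an inversion method on it. Recovering $H$ from its Stieltjes transform on part of $\C^+$ is the idea behind \cite{karoui08}. We claim no novelty for the statement of that lemma. Lemma~\ref{lem:tail} expresses the familiar fact that sample eigenvalues are more dispersed than population ones \citep[for example,][]{lw04}, which comes down to Schur's theorem that the eigenvalues of a symmetric matrix majorize its diagonal; for convex orders under free multiplicative convolution, see \cite{soong26}. What we add is that this majorization survives the averaging in \eqref{eq:quest} exactly, and that it closes the consistency proof.

\section{Conclusion}\label{sec:conc}

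The QuEST estimator is consistent for three reasons. The true spectrum fits the sample eigenvalues, so the minimizer does too. A good fit forces weak convergence, because the \MP\ equation can be solved for the population transform. Finally, the QuEST function cannot hide large eigenvalues. The argument uses nothing about $\htau_n$ beyond the fact that its value of \eqref{eq:obj} tends to zero. It therefore also applies to approximate minimizers whose optimization error vanishes.

\appendix

\section{Mathematical Proofs}\label{app:proofs}

Three textbook facts are used.
\begin{itemize}
\item[(T1)] $G_j\Rightarrow G$ if and only if $G_j^{-1}\to G^{-1}$ almost everywhere. Convergence of the quantile functions in $L^2$ implies weak convergence, and the converse holds when the supports are uniformly bounded.
\item[(T2)] For distributions $G_j$ and $G$, weak convergence $G_j\Rightarrow G$ implies $m_{G_j}\to m_G$ on $\C^+$. Conversely, it follows from $m_{G_j}\to m_G$ on any nonempty open subset of $\C^+$ \citep[Theorem~2]{gh03}.
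\item[(T3)] (Von Neumann's trace inequality.) Positive semidefinite matrices $A$ and $B$ with sorted eigenvalues $\alpha_i$ and $\beta_i$ satisfy $\tr(AB)\le\sum_i\alpha_i\beta_i$.
\end{itemize}
Put $K:=b(1+\sqrt c)^2$. By (R2) and (A4), $\limsup_n\lambda_{n,p}\le K$ almost surely. Together with (R1) and (T1), this gives
\begin{equation}\label{eq:basic}
\|\blam_n-F^{-1}\|\toas0\qquad\text{and}\qquad F^{-1}\le K~.
\end{equation}

\begin{lemma}\label{lem:cont}
Let $G_j$ and $G$ be distributions on $[0,\infty)$, and let $d_j\to d$ in $(0,\infty)$. Then $G_j\Rightarrow G$ if and only if $F_{G_j,d_j}\Rightarrow F_{G,d}$.
\end{lemma}

\begin{proof}[\sc Proof]
Let $m_j$ and $m$ be the Stieltjes transforms of $\uF_{G_j,d_j}$ and $\uF_{G,d}$. By (T2) and $d_j\to d>0$, the convergence $F_{G_j,d_j}\Rightarrow F_{G,d}$ is equivalent to $m_j\to m$ on $\C^+$. Equation \eqref{eq:MP} and its uniqueness statement say that, for $z,u\in\C^+$,
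\begin{equation}\label{eq:u}
m(z)=-1/u\quad\Longleftrightarrow\quad z=(1-d)\,u-d\,u^2\,m_G(u)~,
\end{equation}
and likewise for $m_j,d_j,G_j$. Also, the Stieltjes transform of any distribution satisfies
\begin{equation}\label{eq:lip}
|m_G(z)-m_G(w)|\le\frac{|z-w|}{\im(z)\,\im(w)}~.
\end{equation}
Fix $z\in\C^+$ and let $u:=-1/m(z)\in\C^+$.

If $G_j\Rightarrow G$, then $z_j:=(1-d_j)u-d_ju^2m_{G_j}(u)\to z$. For large $j$ we have $z_j\in\C^+$, so \eqref{eq:u} gives $m_j(z_j)=-1/u=m(z)$. By \eqref{eq:lip}, $m_j(z)\to m(z)$.

Conversely, if $m_j\to m$, then $u_j:=-1/m_j(z)\to u$, and \eqref{eq:u} gives
\[
m_{G_j}(u_j)=\frac{(1-d_j)u_j-z}{d_ju_j^2}\longrightarrow\frac{(1-d)u-z}{du^2}=m_G(u)~.
\]
By \eqref{eq:lip}, $m_{G_j}(u)\to m_G(u)$. As $z$ varies, $u$ covers an open set, because $-1/m$ is analytic and nonconstant. Hence $G_j\Rightarrow G$ by (T2).
\end{proof}

\begin{lemma}\label{lem:tail}
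Fix $n$, $p$, and $\tf\in[0,\infty)^p$. Then
\begin{itemize}
\item[(i)] $(F^\tf_{n,p})^{-1}\le(1+\sqrt{p/n})^2\max_it_i$;
\item[(ii)] $\|(\tf-s)_+\|\le\|(Q_{n,p}(\tf)-s)_+\|$ for every $s\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}[\sc Proof]
We may assume that $\tf$ is sorted. Let $Z_k$ be the upper-left $kn\times kp$ block of an array of independent fair signs $\pm1$, and set
\[
T_k:=\diag(\tf)\otimes I_k~,\qquad W_k:=(kn)^{-1}\,T_k^{1/2}Z_k'Z_kT_k^{1/2}~.
\]
As $k\to\infty$, this is a model of the form (A1)--(A4), with concentration $p/n$, population e.d.f.\ $H_\tf$, and $b=t_p$. Applying \eqref{eq:basic} to it yields (i), and shows that the sorted eigenvalues $\boldsymbol{\ell}_k$ of $W_k$ tend to $(F^\tf_{n,p})^{-1}$ in $L^2$ almost surely.

The vector $\gf:=(\tf-s)_+$ is sorted and nonnegative. Since the entries of $Z_k$ are signs, $W_k$ has the same diagonal as $T_k$. Therefore, by (T3),
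\[
\langle\gf,\tf\rangle=\frac1{kp}\tr\bigl[(\diag(\gf)\otimes I_k)\,W_k\bigr]\le\langle\gf,\boldsymbol{\ell}_k\rangle\toas\bigl\langle\gf,(F^\tf_{n,p})^{-1}\bigr\rangle=\langle\gf,Q_{n,p}(\tf)\rangle~,
\]
where the last equality holds because $\gf$ is constant on each cell. It follows that
\[
\|\gf\|^2=\langle\gf,\tf-s\rangle\le\langle\gf,Q_{n,p}(\tf)-s\rangle\le\|\gf\|\,\|(Q_{n,p}(\tf)-s)_+\|~,
\]
which proves (ii).
\end{proof}

From now on, we fix a realization for which $\|\blam_n-F^{-1}\|\to0$.

\begin{proof}[\sc Proof of Theorem~\ref{thm:fit}]
By Lemma~\ref{lem:cont}, $F^{\btau_n}_{n,p}\Rightarrow F$, and by Lemma~\ref{lem:tail}(i) the supports are uniformly bounded. So $(F^{\btau_n}_{n,p})^{-1}\to F^{-1}$ in $L^2$. The projection in \eqref{eq:quest} is a contraction that fixes $\blam_n$, whence
\[
\|Q_{n,p}(\btau_n)-\blam_n\|\le\bigl\|(F^{\btau_n}_{n,p})^{-1}-\blam_n\bigr\|\longrightarrow0~.\qedhere
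\]
\end{proof}

\begin{proof}[\sc Proof of Theorem~\ref{thm:main}]
Write $\hq_n:=Q_{n,p}(\htau_n)$. Since $\htau_n$ fits at least as well as $\btau_n$, Theorem~\ref{thm:fit} gives
\begin{equation}\label{eq:fit}
\|\hq_n-F^{-1}\|\le\|Q_{n,p}(\btau_n)-\blam_n\|+\|\blam_n-F^{-1}\|\longrightarrow0~.
\end{equation}
Thus the e.d.f.\ of $\hq_n$ converges weakly to $F$. This e.d.f.\ differs from $F^{\htau_n}_{n,p}$ by at most $1/p$ at every point $x$. Indeed, the quantile function $(F^{\htau_n}_{n,p})^{-1}$ is monotone, so on every cell but at most one it is either $\le x$ throughout or $>x$ throughout, and then so is its average. Hence $F^{\htau_n}_{n,p}\Rightarrow F$, and Lemma~\ref{lem:cont} shows that the e.d.f.\ of $\htau_n$ converges weakly to $H$.

By (T1), both $\htau_n$ and $\btau_n$ tend to $H^{-1}\le K$ almost everywhere. Split the estimator as $\htau_n=\min\{\htau_n,K\}+(\htau_n-K)_+$. By bounded convergence,
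\[
\|\min\{\htau_n,K\}-\btau_n\|\longrightarrow0~.
\]
By Lemma~\ref{lem:tail}(ii), the bound $F^{-1}\le K$, and \eqref{eq:fit},
\[
\|(\htau_n-K)_+\|\le\|(\hq_n-K)_+\|\le\|\hq_n-F^{-1}\|\longrightarrow0~.
\]
Adding the last two displays gives $\|\htau_n-\btau_n\|\to0$.
\end{proof}

\section{Justification of Remark~\ref{rem:array}}\label{app:array}

This appendix is not needed under (A2) as stated. Let the entries of each $X_n$ be independent copies of $\xi$, with no assumption on the dependence across $n$. \cite{silverstein95} proves (R1) in this generality. The data enter Appendix~\ref{app:proofs} only through the convergence in \eqref{eq:basic}. By (R1) and bounded convergence, it is therefore enough to find a constant $L\ge K$ with $\|(\blam_n-L)_+\|\toas0$. Write $X_n=A_n+B_n$, where $A_n$ retains the entries of modulus at most $n^{1/3}$, and let $\|\cdot\|_{\rm op}$ be the operator norm.

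\medskip
\noindent{\sc Small entries.}
Each entry of $\E A_n$ has modulus at most $\E\xi^4/n$, so $\|\E A_n\|_{\rm op}=O(1)$. For a matrix $M$ with independent centered entries, \cite{latala05} bounds $\E\|M\|_{\rm op}$ by a universal constant times
\[
\max_i\Bigl(\sum_j\E M_{ij}^2\Bigr)^{1/2}+\max_j\Bigl(\sum_i\E M_{ij}^2\Bigr)^{1/2}+\Bigl(\sum_{i,j}\E M_{ij}^4\Bigr)^{1/4}~.
\]
Hence $\E\|A_n\|_{\rm op}\le C\sqrt n$ for some constant $C$. A convex 1-Lipschitz function of independent variables, each confined to an interval of length $a$, exceeds its mean by more than $r$ with probability at most $e^{-r^2/(2a^2)}$ \citep[Theorem~6.10]{blm13}. Taking $a=2n^{1/3}$ and $r=\sqrt n$, the Borel--Cantelli lemma gives $\|A_n\|_{\rm op}\le(C+1)\sqrt n$ eventually, almost surely.

\medskip
\noindent{\sc Large entries.}
Fix $\varepsilon>0$. Since $\E\xi^4<\infty$, the series $\sum_nnp\,\Prob(\xi^2>\varepsilon n^{3/2})$ converges. So, almost surely, all the squared entries of $B_n$ are eventually at most $\varepsilon n^{3/2}$. The variables $V_{ij}:=\min\{(B_n)_{ij}^2/(\varepsilon n^{3/2}),1\}$ are independent and lie in $[0,1]$. Their sum has mean $\mu_n=O(n^{-1/6})$, because $\E(B_n)_{ij}^2\le n^{-2/3}\,\E\xi^4$. For large $n$, Chernoff's bound gives
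\[
\Prob\Bigl(\sum_{i,j}V_{ij}\ge7\Bigr)\le(e\mu_n/7)^7=O(n^{-7/6})~,
\]
which is summable. Thus $\tr(B_n'B_n)\le7\varepsilon n^{3/2}$ eventually, and so $\tr(B_n'B_n)=o(n^{3/2})$ almost surely.

\medskip
\noindent{\sc Conclusion.}
Let $\beta_{n,i}$ be the sorted eigenvalues of $B_n'B_n$, and put $L:=\max\{K,2b(C+1)^2\}$. We have $X_n'X_n\preceq2A_n'A_n+2B_n'B_n$ and $\Sigma_n\preceq bI$, so the min-max principle gives $\lambda_{n,i}\le L+2b\beta_{n,i}/n$ for all $i$, eventually. Then
\[
\|(\blam_n-L)_+\|\le\frac{2b\,\tr(B_n'B_n)}{n\sqrt p}\toas0~.\qquad\square
\]

\end{document}
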